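\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\wb}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\La}{\Lambda}
\newcommand{\pH}{{}^p\!\mathcal{H}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Higher congruences in families]{Higher congruences in families and the
Ax--Katz theorem for homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

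\begin{document}

\begin{abstract}
Fakhruddin proved congruences modulo $q^{r+1}$ for the number of rational points
on the fibres of a proper morphism of smooth varieties over a field with $q$
elements, under hypotheses on the Chow groups of all the fibres and on their
cohomology in low degrees. We remove the cohomological hypothesis, and we remove
the hypothesis on Chow groups at all fibres of codimension greater than $r$.
Examples built from Enriques surfaces show that this range is optimal. They
disprove his expectation that the hypotheses on the Chow groups of the non-generic
fibres are redundant. We prove that the expectation does hold for non-degenerate
families, which include the universal families of complete intersections. As an
application we extend the Ax--Katz theorem to all homogeneous spaces $G/P$, with
an explicit exponent which, in Picard rank one, is optimal unless all the
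equations are linear.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finite field with $q$ elements and let $r\geq 0$ be an integer. If
the rational Chow groups $CH_0,\dots,CH_r$ of a smooth proper variety over $k$ do
not grow under field extension, then its number of rational points modulo
$q^{r+1}$ is determined by its Betti numbers; this goes back to H.~Esnault
\cite{E1}. The theorem of Ax and Katz \cite{Ax,Ka} gives congruences of the same
kind for subschemes of $\bP^N$ of low degree, however singular they may be. One
way of reaching singular varieties in general is to view them as members of a
family with smooth total space.

Throughout this paper $f:X\to Y$ is a proper dominant morphism of smooth
irreducible varieties over $k$. We write $Z$ for its generic fibre, $b_j$ for the
Betti numbers of $Z$, and $Z_y$ for the fibre over a point $y$ of the scheme $Y$.
The congruence in question is
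\begin{equation}\label{eq:cong}
|Z_y(k)|\equiv\sum_{i=0}^r b_{2i}\,q^i \mod q^{r+1}\qquad (y\in Y(k)).
\end{equation}
For $r=0$, N.~Fakhruddin and C.~S.~Rajan \cite{FR} deduced it from a hypothesis
on $CH_0(Z)$ alone; see \cite{E3,BER} for mixed characteristic. For arbitrary
$r$, Fakhruddin \cite[Theorem 1.1]{F} proved it for $Z$ smooth and geometrically
irreducible, assuming that
\begin{enumerate}
\item[(F1)] for \emph{every} $y\in Y$ and $i\leq r$, the group $CH_i(Z_y)$ is
spanned by specialisations and does not grow on passing to a universal domain $K$;
\item[(F2)] the sheaves $R^jf_*\Q_\ell$ are constant for $j\leq 2r$.
\end{enumerate}
He expected (F1) at the non-generic points to follow from (F2) and (F1) at the
generic point. He also suggested that a condition like (F2) should follow from
the congruences. Esnault \cite{E4} then observed that, over a discrete valuation
ring, a coniveau condition on the generic fibre suffices if specialisation is
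injective on cohomology in all degrees, and she asked for a finer condition. She
also gave an example in mixed characteristic where the congruence fails for $r=1$;
its special fibre is reducible, so the analogue of (F2) fails as well.

We need three definitions. The \emph{codimension} of $Z_y$ is that of its closure
in $X$; for flat $f$ this is the codimension of $y$. A class in $CH_i(Z_y)$ is a
\emph{specialisation} if it is in the image of the Gysin map
$CH_{i+\dim Y}(X)\to CH_i(Z_y)$, as in \cite[\S 20.3]{Fu2}. Finally, $f$ is
\emph{non-degenerate} at a non-generic point $y$ if there is a non-zero conormal
vector $\xi\in(\mathfrak m_y/\mathfrak m_y^2)\otimes\wb{k(y)}$ such that the
section $f^*\xi$ of $\Omega^1_X|_{Z_{\bar y}}$ has a finite reduced (possibly
empty) zero scheme. Lefschetz fibrations with non-degenerate critical points have
this property at every non-generic point. So do universal families of complete
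intersections of very ample divisors (Lemma \ref{lem:univ}). Our main result is
the following.

\begin{thm}\label{thm:main}
Suppose that $CH_i(Z)\to CH_i(Z_K)$ is surjective for $i\leq r$. Suppose also that
each non-generic point $y$ for which $Z_y$ has codimension at most $r$ satisfies
one of the following conditions.
\begin{enumerate}
\item[(a)] $CH_i((Z_y)_K)$ is spanned by specialisations for $i\leq r$.
\item[(b)] $CH_i(Z_{\bar y})\to CH_i((Z_y)_K)$ is surjective for $i\leq r$, and
$R^jf_*\Q_\ell$ is lisse near $y$ for $j\leq 2r$.
\item[(c)] $f$ is non-degenerate at $y$, and either $\dim Z\geq 2r$ or
$R^jf_*\Q_\ell$ is lisse near $y$ for $j\leq 2r$.
\end{enumerate}
Then \eqref{eq:cong} holds for all $y\in Y(k)$. More precisely, for $j\leq 2r+1$
the sheaf $R^jf_*\wb{\Q}_\ell$ is $\wb{\Q}_\ell(-j/2)^{b_j}$ if $j$ is even and
zero if $j$ is odd, and for $j>2r$ the eigenvalues of Frobenius on $H^j(Z_y)$,
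$y\in Y(k)$, are divisible by $q^{r+1}$.
\end{thm}

Thus (F2) can be dropped from Fakhruddin's theorem, and (F1) is needed only for
fibres of codimension at most $r$. By (c), his expectation is correct for
non-degenerate families. In general it is false, and the range of codimensions in
Theorem \ref{thm:main} cannot be reduced even when (F2) is assumed.

\begin{thm}\label{thm:counter}
Let $p$ be an odd prime, let $1\leq c\leq r$ and let $J\geq 2r$. Over a suitable
finite field $k$ of characteristic $p$ there is a flat projective morphism
$f:X\to\A^c$, with $X$ smooth and irreducible and $Z$ smooth and geometrically
irreducible, such that
\begin{enumerate}
\item $R^jf_*\Q_\ell$ is constant for $j\leq J$;
\item \textup{(F1)} holds at every point of $\A^c$ except the origin;
\item \eqref{eq:cong} fails at the origin.
\end{enumerate}
\end{thm}

The method also gives a purely numerical statement, in which Chow groups play no
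role. Its last assertion confirms Fakhruddin's second suggestion.

\begin{thm}\label{thm:num}
Let $U\subset Y$ be a dense open subset such that each $y\notin U$ either has a
fibre of codimension greater than $r$ or satisfies \textup{(c)}. Suppose there are
integers $c_0,\dots,c_r$ such that
\[
|Z_y(k')|\equiv\sum_{i=0}^r c_i\,|k'|^i \mod |k'|^{r+1}
\]
for all finite extensions $k'/k$ and all $y\in U(k')$. Then the same congruence
holds for all $y\in Y(k')$. Moreover $c_i=b_{2i}$, and $R^jf_*\wb{\Q}_\ell$ is
geometrically constant for $j\leq 2r+1$.
\end{thm}

In \cite[Theorem 1.2]{F}, Fakhruddin obtained an asymptotic Ax--Katz theorem for
the spaces $G/P$ with $G$ classical of sufficiently large rank and $P$ maximal,
Lagrangian Grassmannians being excluded. We obtain the exact statement for all
types.

\begin{thm}\label{thm:ak}
Let $G$ be a semisimple group over $k$, let $P$ be a maximal parabolic
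$k$-subgroup and let $B=G/P$. Let $L$ be the ample generator of $\Pic(B)$ and
write $\omega_B=L^{-\iota}$. For positive integers $d_1,\dots,d_t$ put
\[
\mu=\max\Big\{0,\ \Big\lceil\frac{\iota-d_1-\dots-d_t}
{\max(2,d_1,\dots,d_t)}\Big\rceil\Big\}.
\]
Then for all $s_i\in H^0(B,L^{d_i})$ the zero scheme $Z(s_1,\dots,s_t)$ satisfies
\[
|Z(s_1,\dots,s_t)(k)|\equiv|B(k)| \mod q^{\mu}.
\]
If some $d_i\geq 2$, there are sections over $k$ for which this fails modulo
$pq^{\mu}$, where $p$ is the characteristic of $k$.
\end{thm}

For $B=\bP^N$ and $\max d_i\geq 2$ the exponent is that of Ax and Katz. Theorem
\ref{thm:akgen} treats arbitrary parabolic subgroups and arbitrary ample line
bundles. It also gives the divisibility of the individual eigenvalues of
Frobenius, which for $\bP^N$ is due to Esnault and Katz \cite{EK}; see \cite{WZ}
for refinements in that case.

\bigskip
To prove Theorem \ref{thm:main} we split $Rf_*\wb{\Q}_\ell$ according to supports
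by the decomposition theorem. Divisibility of the eigenvalues of Frobenius is
preserved by intermediate extension, so each summand can be examined at the
generic point of its support. Poincar\'e duality disposes of the summands lying
under fibres of large codimension. The others are controlled by a decomposition of
the diagonal in cases (a) and (b), and by the vanishing cycles of a Morse function
in case (c).

\bigskip
\emph{Notations and Conventions.} Varieties are reduced, separated and of finite
type. Chow groups have rational coefficients, so they inject under field
extensions. For a point $y$, the letter $K$ denotes an algebraically closed
extension of $k(y)$ of infinite transcendence degree, and $\bar y$ is given by the
algebraic closure of $k(y)$ in $K$. We fix a prime $\ell\neq p$, put
$\La=\wb{\Q}_\ell$, and write $H^*(T)$ and $H^*_c(T)$ for geometric cohomology with
coefficients in $\La$. Frobenius is always the geometric one. For a closed point
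$s$ we put $q_s=|k(s)|$. A sheaf is \emph{divisible} if, at every closed point
$s$, each eigenvalue of Frobenius is $q_s^{r+1}$ times an algebraic integer. This
can be checked after a finite extension of the residue field.

\section{Lemmas}

We use the following theorems of Deligne \cite[XXI, 5.2.2 and 5.4]{SGA7},
\cite[\S 3.3]{De}.
\begin{enumerate}
\item[(D1)] The functors $R^ig_!$ preserve divisible sheaves.
\item[(D2)] If $\alpha$ is an eigenvalue of Frobenius on $H^j_c(T)$ for a variety
$T$ over $k$, then $\alpha$ and $q^{\dim T}/\alpha$ are algebraic integers, and
all conjugates of $\alpha$ have absolute value at most $q^{j/2}$.
\end{enumerate}
A non-zero algebraic integer has a conjugate of absolute value at least $1$. Hence
\begin{equation}\label{eq:low}
\text{a divisible subquotient of $H^j_c(T)$ with $j\leq 2r+1$ is zero.}
\end{equation}

For a lisse sheaf $\mc P$ on a smooth dense open subset of an irreducible variety
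$\Sigma$, let $\IC(\mc P)$ be the intermediate extension of $\mc P[\dim\Sigma]$.
The first lemma is an instance of the known stability properties of integral
sheaves (compare \cite{Zh}). We include a short proof, which uses Artin's
vanishing theorem in the same way as \cite{E2}.

\begin{lem}\label{lem:ic}
If $\mc P$ is divisible on a dense open subset, then all the cohomology sheaves of
$\IC(\mc P)$ are divisible.
\end{lem}

\begin{proof}
Put $M=\IC(\mc P)$ and let $U\subset\Sigma$ be the largest open subset on which
all the $\mc H^i(M)$ are divisible. Suppose that $T=\Sigma-U$ is not empty. After
replacing $\Sigma$ by an affine open subset meeting $T$, we may assume that $T$ is
irreducible of dimension $e<\dim\Sigma$. By the support condition on $M$ we may
also assume that $\mc H^i(M)|_T=0$ for $i\geq -e$.

By Noether normalisation there is a morphism $g:\Sigma\to\A^e$ which is finite and
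surjective on $T$. Since $g$ is affine, $Rg_!$ is left exact for the perverse
$t$-structure \cite[\S 4.1]{BBD}. So there is a dense open $V\subset\A^e$ on which
$R^ig_!M=0$ for $i<-e$. Over $V$ we get injections
\[
(g|_T)_*\big(\mc H^i(M)|_T\big)\hookrightarrow R^{i+1}(g|_U)_!(M|_U)\qquad(i<-e),
\]
and the targets are divisible by (D1). Thus all the $\mc H^i(M)$ are divisible on
$U\cup g^{-1}(V)$, which contradicts the maximality of $U$.
\end{proof}

For $y\in Y$ let $\Sigma_y$ be the closure of $y$, and put
\[
\nu(y)=\dim X-\dim\Sigma_y=\dim Z+\codim y .
\]
Let $\eta$ be the generic point of $Y$. The complex $Rf_*\La$ is pure of weight
$0$ by \cite[6.2.6]{De}. By \cite[5.3.11, 5.4.4 and 5.4.5]{BBD} it is isomorphic
over $\bar k$ to the sum of its shifted perverse cohomology sheaves, and over $k$
we have
\[
\pH^a(Rf_*\La)=\bigoplus_{y\in Y}\IC\big(\mc P_y^{\,a-\dim\Sigma_y}\big).
\]
Here $\mc P^j_y$ is a lisse sheaf, pure of weight $j$, on a smooth dense open
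subset of $\Sigma_y$, and only finitely many of these sheaves are non-zero. We
shrink these open subsets without comment; by Lemma \ref{lem:ic} this does not
affect divisibility. We record three consequences.
\begin{enumerate}
\item[(P1)] $R^jf_*\La$ has a finite filtration with graded pieces
$\mc H^{j-a}(\pH^a(Rf_*\La))$.
\item[(P2)] Near $y$, the sheaf $\mc P^j_y$ is a subsheaf of
$R^jf_*\La|_{\Sigma_y}$, namely the lowest step of this filtration. Over $\bar k$
it is the restriction of a direct summand of $R^jf_*\La$ supported on $\Sigma_y$.
Near $\eta$ we have $\mc P^j_\eta=R^jf_*\La$.
\item[(P3)] $\mc P_y^j\cong(\mc P_y^{2\nu(y)-j})^\vee(-\nu(y))$.
\end{enumerate}
The last property holds because the Verdier dual of $Rf_*\La$ is
$Rf_*\La(\dim X)[2\dim X]$.

\begin{lem}\label{lem:codim}
If $Z_y$ has codimension greater than $r$, then every $\mc P^j_y$ is divisible.
\end{lem}

\begin{proof}
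Let $s$ be a general closed point of $\Sigma_y$, so that $\dim Z_s=\dim Z_y$. By
(P2) and (P3), an eigenvalue of $\mc P^j_y$ at $s$ has the form
$q_s^{\nu(y)}/\alpha$, where $\alpha$ is an eigenvalue on $H^*(Z_s)$. By (D2) it
is divisible by $q_s^{\nu(y)-\dim Z_y}$, and this exponent is the codimension of
$Z_y$.
\end{proof}

\begin{lem}\label{lem:chow}
Suppose that $CH_i(Z_{\bar y})\to CH_i((Z_y)_K)$ is surjective for $i\leq r$. Let
$\mc P$ be a lisse subsheaf, pure of weight $j$, of the restriction of
$R^jf_*\La$ to a dense open subset of $\Sigma_y$. If $j=2i\leq 2r$, suppose in
addition that $\mc P_{\bar y}$ pairs to zero with $CH_i(Z_{\bar y})$. Then $\mc P$
is divisible on a dense open subset.
\end{lem}

\begin{proof}
By \cite{dJ} there are smooth connected projective varieties $W$ over $\bar y$,
finite in number, and morphisms $\pi:W\to Z_{\bar y}$ which are jointly
surjective. Fix one of them and put $w=\dim W$.

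We first apply Bloch's argument as in \cite[Lemma 2.1]{F}. Every finitely
generated extension of $\wb{k(y)}$ embeds in $K$, so the groups
$CH_i(Z_{\bar y})$, $i\leq r$, do not grow over such an extension. Restrict the
graph of $\pi$ to the generic point of $W$ and subtract a product cycle. What
remains lies over a proper closed subset of $W$, and we repeat the process at its
generic points. After $r+1$ steps we have
\[
[\Gamma_\pi]=\sum_h\alpha_h\times\gamma_h+\beta\quad\text{in }
CH_w(W\times Z_{\bar y}),
\]
where the $\gamma_h$ have dimension at most $r$ and $\beta$ lies over a closed
subset $W'\subset W$ of codimension greater than $r$. For
$u\in H^j(Z_{\bar y})$ we have
$\pi^*u\cap[W]=p_{1*}(p_2^*u\cap[\Gamma_\pi])$. The term $\alpha_h\times\gamma_h$
contributes $\langle u,\gamma_h\rangle\alpha_h$, which is zero for
$u\in\mc P_{\bar y}$. Hence $\pi^*\mc P_{\bar y}$ is orthogonal to the image of
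$H_c^{2w-j}(W-W')$.

Now spread out all these data over a variety $S$ which is quasi-finite and
dominant over $\Sigma_y$. After shrinking $S$, at each closed point $s\in S$ the
varieties $W_s$ are smooth and projective and cover $Z_s$, the subsets $W'_s$ have
codimension greater than $r$, and the orthogonality still holds. So
$\pi^*\mc P_s$ lies in the image of $H^{2w-j}(W'_s)^\vee(-w)$, which is divisible
by (D2). Finally, by cohomological descent for proper surjections and (D2), the
kernel of $H^j(Z_s)\to\bigoplus_WH^j(W_s)$ has weights less than $j$. It therefore
meets $\mc P_s$ trivially, and $\mc P_s$ is divisible.
\end{proof}

The idea of studying the supports through the cotangent vectors killed by $df$
comes from the work of Migliorini and Shende \cite{MS} in characteristic zero. We
need the following fact from \cite[XV, 2.2.5]{SGA7}. Let $g$ be a function on a
smooth variety of dimension $D\geq 2$ over $k$, vanishing at a rational point $x$.
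Suppose that $x$ is an isolated critical point and that the quadratic term of $g$
at $x$ defines a smooth projective quadric. Then the stalk $\Phi_g(\La)_x$ of the
complex of vanishing cycles is a line placed in degree $D-1$, and any lift of
Frobenius acts on it by an integral power of $q$, up to sign.

\begin{lem}\label{lem:morse}
Suppose that $f$ is non-degenerate at $y$. Then $\mc P^j_y=0$ unless $j=\nu(y)$
and $j$ is even. In that case its eigenvalues at a general closed point $s$ are
roots of unity times $q_s^{j/2}$.
\end{lem}

\begin{proof}
Put $\Sigma=\Sigma_y$ and let $s$ be a general closed point of $\Sigma$. We may
enlarge $k$ freely. By spreading out, we may then assume that $s$ is rational and
that there is a covector $\xi$ at $s$, conormal to $\Sigma$, such that the zero
scheme of $f^*\xi$ on $Z_s$ consists of reduced rational points $x_1,\dots,x_e$.
Multiplying both $X$ and $Y$ by $\A^2$ or $\A^3$, we may also assume that
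$D=\dim X$ is even and that $\sigma=\dim\Sigma\geq 2$.

Let $g$ be a function near $s$ with $g(s)=0$ and $dg(s)=\xi$. The critical points
of $g\circ f$ on $Z_s$ are the $x_i$. Let $Q_i$ be the quadratic term of $g\circ f$
on $T_i=T_{x_i}X$, and let $R_i$ be the radical of the associated bilinear form.
The tangent space at $x_i$ to the zero scheme of $f^*\xi$ is $R_i\cap\ker df$, so
this intersection is zero. Choose a complement $T_i'$ of $R_i$ containing
$\ker df$. The bilinear form is non-degenerate on $T_i'$; in particular $R_i$ has
even dimension if $p=2$.

Adding to $g$ an element of $\mathfrak m_s^2$ with quadratic term $H$ changes
$Q_i$ by $H\circ df$. In this way one can add to $Q_i$ any quadratic form pulled
back from $T_i/T_i'=R_i$. So $Q_i+H\circ df$ is non-degenerate for some $H$, and
hence for general $H$ and all $i$ at once. The function $g|_\Sigma$ has a critical
point at $s$, and for general $H$ its quadratic term defines a smooth quadric.
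This critical point is automatically isolated unless $p=2$ and $\sigma$ is odd, in
which case we arrange it by adding a general cubic term.

For this choice of $g$, proper base change gives
\[
\Phi_g(Rf_*\La)_s=\bigoplus_i\Phi_{g\circ f}(\La)_{x_i}.
\]
This is concentrated in degree $D-1$, and the eigenvalues of a lift of Frobenius
on it are integral powers of $q$ up to sign. The perverse filtration of $Rf_*\La$
is defined over $k$ and splits over $\bar k$. Therefore
$(\mc P^j_y)_s\otimes\Phi^{\sigma-1}_{g|_\Sigma}(\La)_s$ is a Galois subquotient of
the cohomology of $\Phi_g(Rf_*\La)_s$ in degree $j+\sigma-1$. If $\mc P_y^j\neq0$,
it follows that $j=D-\sigma=\nu(y)$ and that the eigenvalues on $(\mc P^j_y)_s$
are integral powers of $q$ up to sign. As they have weight $j$, the integer $j$ is
even and they equal $\pm q^{j/2}$.
\end{proof}

\begin{lem}\label{lem:univ}
Let $L_1,\dots,L_t$ be very ample line bundles on a smooth projective
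geometrically irreducible variety $B$ of dimension at least $t$. Let
$Y=\bigoplus_iH^0(B,L_i)$ and let $X\subset B\times Y$ be the universal zero
scheme. Then $X$ is smooth and irreducible, and $f:X\to Y$ is non-degenerate at
every non-generic point.
\end{lem}

\begin{proof}
The first assertion holds because $X$ is a vector bundle over $B$. Let
$\xi=(\xi_i)\in\bigoplus_iH^0(B,L_i)^\vee$ be any non-zero covector at a geometric
point of $Y$, and let $C$ be the zero scheme of $f^*\xi$ on the fibre. The conormal
bundle of $X$ in $B\times Y$ is $\bigoplus_iL_i^{-1}$, and it maps to $\Omega^1_Y$
by the transpose of evaluation. So on $C$ each $\xi_i$ is a section of the
subbundle $L_i^{-1}\subset H^0(B,L_i)^\vee\otimes\mc O$. Choose $i$ with
$\xi_i\neq0$. Then the embedding of $B$ defined by $L_i$ maps $C$
scheme-theoretically to the point $[\xi_i]$. Hence $C$ is empty or a reduced
point.
\end{proof}

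\section{Proof of the main theorem}

Call a non-generic point $y$ \emph{good} if $\mc P^j_y$ is divisible for all $j$.

\begin{prop}\label{prop:crit}
Suppose that every non-generic point is good, that $\mc P^j_\eta$ is divisible for
$j>2r$, and that $\mc P^j_\eta$ extends to a lisse sheaf $\mc F^j$ on $Y$ for
$j\leq 2r$. Then $R^jf_*\La\cong\mc F^j$ for $j\leq 2r$, the sheaf
$R^{2r+1}f_*\La$ is zero, and $R^jf_*\La$ is divisible for $j>2r$.
\end{prop}

\begin{proof}
Since $Y$ is smooth, $\IC(\mc P^j_\eta)=\mc F^j[\dim Y]$ for $j\leq 2r$. This
summand contributes $\mc F^j$ to the filtration (P1) of $R^jf_*\La$, and nothing
in other degrees. All other contributions are divisible by Lemma \ref{lem:ic}, and
so they vanish in degrees $j\leq 2r+1$ by \eqref{eq:low}.
\end{proof}

\begin{lem}\label{lem:good}
A non-generic point $y$ is good if $Z_y$ has codimension greater than $r$, or if
$y$ satisfies one of \textup{(a)}, \textup{(b)}, \textup{(c)}.
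\end{lem}

\begin{proof}
The first case is Lemma \ref{lem:codim}.

Assume (a). A cycle $\gamma$ on $X$ of dimension $i+\dim Y$ defines a map of
sheaves
\[
R^{2i}f_*\La\to\La(-i),\qquad u\mapsto f_*(u\cup\operatorname{cl}(\gamma)).
\]
Cycle classes are compatible with Gysin maps (\cite[\S 19.2]{Fu2}, \cite{Ol}), so
the stalk of this map at $\bar y$ is the pairing with the specialisation of
$\gamma$. The map kills any summand supported on $\Sigma_y$, since its target is
lisse. By (P2), the stalk of $\mc P^{2i}_y$ is thus orthogonal to all
specialisations, and these span $CH_i(Z_{\bar y})$ for $i\leq r$. Lemma
\ref{lem:chow} now applies to every $\mc P^j_y$.

If $R^jf_*\La$ is lisse near $y$, then $\mc P^j_y=0$ by (P2). So under (b) we have
$\mc P^j_y=0$ for $j\leq 2r$, and Lemma \ref{lem:chow} applies for $j>2r$.

Assume (c) and suppose that $\mc P^j_y\neq 0$. By Lemma \ref{lem:morse}, $j$ is
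even and $j=\nu(y)>\dim Z$. Either alternative in (c) gives $j>2r$. So
$j/2\geq r+1$, and $\mc P^j_y$ is divisible by the same lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All non-generic points are good by Lemma \ref{lem:good}. By Lemma \ref{lem:chow},
$\mc P^j_\eta$ is divisible if $j>2r$ or $j$ is odd. By \eqref{eq:low} it is zero
if $j\leq 2r+1$ is odd.

Let $i\leq r$. Choose finitely many cycles on $Z$ whose classes span the image of
$CH_i(Z_K)$ in homology. Pairing with them gives a map
$\mc P^{2i}_\eta\to\La(-i)^{h}$ on a dense open subset of $Y$. Its kernel is
divisible by Lemma \ref{lem:chow}, hence zero by \eqref{eq:low}. Therefore
$\mc P^{2i}_\eta\cong\La(-i)^{b_{2i}}$. Proposition \ref{prop:crit} now gives the
assertions on the sheaves $R^jf_*\La$, and the Grothendieck--Lefschetz trace
formula gives \eqref{eq:cong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:num}]
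We use an elementary fact. Let the $\beta_h$ be finitely many distinct non-zero
algebraic numbers and the $n_h$ non-zero integers. If $\sum n_h\beta_h^m$ is an
algebraic integer for all $m\geq1$, then so is each $\beta_h$. Indeed, the series
$\sum_h n_h\beta_hT/(1-\beta_hT)$ converges on the open unit disc for every
non-archimedean absolute value, and so has no pole there.

Let $s$ be a general closed point of $U$, with Frobenius $F_s$. For all $m\geq 1$
the number
\[
\sum_j(-1)^j\Tr\big(F_s^m\mid(\mc P^j_\eta)_s\big)-\sum_{i=0}^rc_i\,q_s^{im}
\]
is divisible by $q_s^{m(r+1)}$. Eigenvalues belonging to different $j$ have
different weights and cannot cancel. So the eigenvalues which are not divisible by
$q_s^{r+1}$ are exactly the $q_s^i$, $i\leq r$, occurring in degree $2i$ with
multiplicity $c_i$. Hence $\mc P^j_\eta$ is divisible for $j>2r$. By
\eqref{eq:low} it is zero for odd $j\leq 2r+1$, and by Chebotarev's theorem
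$\mc P_\eta^{2i}$ has semisimplification $\La(-i)^{c_i}$ for $i\leq r$. Pure lisse
sheaves are geometrically semisimple \cite[3.4.1]{De}. Thus $\mc P_\eta^{2i}$ is
geometrically constant, and it extends to a lisse sheaf on $Y$ with the same
semisimplification.

We show by induction on the codimension that each non-generic $y\in U$ is good.
Let $s$ be a general closed point of $\Sigma_y$. Only generisations of $y$
contribute to $H^*(Z_s)$, and they lie in $U$. By Lemma \ref{lem:ic} and the
induction hypothesis, those different from $y$ contribute
$\sum c_iq_s^{im}$ modulo $q_s^{m(r+1)}$ to the trace of $F_s^m$. So
$\sum_j(-1)^j\Tr(F_s^m\mid(\mc P^j_y)_s)$ is divisible by $q_s^{m(r+1)}$ for all
$m$. Again there is no cancellation between different $j$, so $y$ is good.

The points outside $U$ are good by Lemma \ref{lem:good}, and Proposition
\ref{prop:crit} completes the proof.
\end{proof}

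\section{Counterexamples}

Let $p$ be odd. Let $E$ be an elliptic curve over $k$ with rational $2$-torsion,
let $\epsilon\in E$ be a point of order $2$, and let $S$ be the Kummer surface of
$E\times E$. We take $k$ so large that the N\'eron--Severi group of $S_{\bar k}$
is spanned by divisors over $k$. The map
\[
(x,x')\mapsto(x+\epsilon,\,-x'+\epsilon)
\]
and its composite with $-1$ have no fixed points on $E\times E$. So it induces a
fixed point free involution $\tau$ of $S$; this is Lieberman's construction of an
Enriques surface. We denote the eigenspaces of $\tau$ by superscripts $\pm$. The
involution acts by $-1$ on $H^1(E)\otimes H^1(E)$, fixes the classes of the two
fibres, and permutes the sixteen exceptional curves freely. Hence
\begin{equation}\label{eq:kummer}
H^*(S)^+=\La\oplus\La(-1)^{10}\oplus\La(-2),\qquad
H^*(S)^-=H^1(E)^{\otimes2}\oplus\La(-1)^8,
\end{equation}
and $H^*(S)^-$ lies in degree $2$.

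\begin{lem}\label{lem:kummer}
For every variety $V$ over $K$ the product map
\[
CH_*(S)^+\otimes CH_*(V)\to CH_*(S_K\times V)^+
\]
is surjective. If $E$ is supersingular, so is
\[
CH_1(S)^-\otimes CH_*(V)\to CH_*(S_K\times V)^-.
\]
\end{lem}

\begin{proof}
By localisation and Noetherian induction on $V$, it suffices to show that
$CH_*(S)^+$, respectively $CH_1(S)^-$, spans the corresponding eigenspace of
$CH_*(S_F)$ for every field $F\supset k$. By transfer we may assume that $F$ is
algebraically closed. The claim is clear in dimension $2$. It holds in dimension
$1$ because $H^1(S)=0$ and by the choice of $k$.

In $CH_0(E_F)$ we have $[x+\epsilon]=[x]$ and $[x]+[-x]=2[0]$. So the orbit of a
point $(x,x')$ under the group generated by $-1$ and the map above has class
$([x]+[-x])\times([x']+[-x'])=4[(0,0)]$. This gives $CH_0(S_F)^+=\Q$. If $E$ is
supersingular, then $S_{\bar k}$ is unirational by a theorem of Shioda \cite{Sh},
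so $CH_0(S_F)^-=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Write $r=a_1+\dots+a_c$ with all $a_i\geq1$, and choose $m$ with $2m\geq J$; in
particular $m\geq r$. Let $Q_i\subset\bP^{2a_i}\times\A^1$ be the family of
quadrics
\[
u_1v_1+\dots+u_{a_i}v_{a_i}=y_iw^2,
\]
and let $\theta_i$ be the involution exchanging $u_1$ and $v_1$. The total space
$Q_i$ is smooth. The fibres with $y_i\neq 0$ are smooth quadrics of odd dimension.
The fibre with $y_i=0$ is a cone over a split quadric of dimension $2a_i-2$, whose
two rulings are exchanged by $\theta_i$. All geometric fibres are paved by affine
spaces. Their $\theta_i$-invariant cohomology and Chow groups are spanned by the
powers of the hyperplane class. The anti-invariant parts vanish for $y_i\neq0$.
For $y_i=0$ they are $\La(-a_i)$ in degree $2a_i$, and $\Q$ in dimension $a_i$,
respectively. Put $Q=\prod_iQ_i\to\A^c$.

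For $k$ large enough we can choose surfaces $S_0$ and $S_1$ as above, coming from
a supersingular and an ordinary elliptic curve respectively. Let
$T=T_1\times\dots\times T_c$, where $T_h=S_0^m$ for $h<c$ and $T_c=S_1^m$. The
group $\Gamma=(\Z/2)^{mc}$ acts freely on $T$, each standard generator acting by
$\tau$ on one factor. Let the $m$ generators belonging to $T_h$ act on $Q$ by
$\theta_h\theta_{h+1}$ if $h<c$, and by $\theta_c$ if $h=c$. Define
\[
f:X=(T\times Q)/\Gamma\longrightarrow\A^c .
\]
Then $X$ is smooth and irreducible, $f$ is flat and projective, and its generic
fibre is smooth and geometrically irreducible.

For $I\subset\{1,\dots,c\}$, consider the part of the cohomology or of the Chow
groups of a fibre $Q_y$ on which $\theta_i$ acts by $-1$ for $i\in I$ and by $1$
for $i\notin I$. We indicate it by a subscript $I$. It vanishes unless $y_i=0$ for
all $i\in I$. The group $\Gamma$ acts on it by a character $\chi_I$. For $h<c$,
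this character is $-1$ on the generators belonging to $T_h$ if exactly one of $h$,
$h+1$ lies in $I$. It is $-1$ on those belonging to $T_c$ if $c\in I$. On all
other generators it is $1$. We have
\begin{align*}
H^*(Z_y)&=\bigoplus_IH^*(T)^{\chi_I}\otimes H^*(Q_y)_I,\\
CH_*((Z_y)_K)&=\bigoplus_ICH_*(T_K)^{\chi_I}\otimes CH_*((Q_y)_K)_I,
\end{align*}
and the first decomposition is one of sheaves on $\A^c$. Note that if $I$ is
non-empty and proper, then $\chi_I$ is $-1$ on the generators belonging to some
$T_h$ with $h<c$.

(1) By \eqref{eq:kummer}, the summand for $I=\emptyset$ is a sum of sheaves
$\La(-i)$ in degree $2i$. If $I\neq\emptyset$, then $\chi_I$ is $-1$ on at least
$m$ generators, so the corresponding summand lies in degrees at least $2m+2>J$.

(2) Let $y\neq0$, so that only proper subsets $I$ occur. If $I\neq\emptyset$, then
$CH_*(T_K)^{\chi_I}$ lies in dimensions at least $m$ by Lemma \ref{lem:kummer},
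and $CH_*((Q_y)_K)_I$ lies in dimensions at least $1$. Such $I$ therefore do not
contribute in dimensions at most $r$. By Lemma \ref{lem:kummer} again, the summand
for $I=\emptyset$ is spanned by products of invariant cycles on $T$ defined over
$k$ with monomials in the hyperplane classes. These are specialisations, which
gives (F1) at $y$.

(3) We compute $|Z_0(k)|$ modulo $q^{r+1}$. The summand for $I=\emptyset$
contributes $\sum_{i\leq r}b_{2i}q^i$. The eigenvalues on $H^*(S_0)^-$ are
divisible by $q$, so each non-empty proper $I$ contributes a multiple of
$q^{m+1}$. By \eqref{eq:kummer}, the set $I=\{1,\dots,c\}$ contributes
\[
q^r\,(1+10q+q^2)^{m(c-1)}\,(\lambda^2+8q)^m,
\]
where $\lambda$ is the trace of Frobenius of the ordinary curve. Since $\lambda$
is prime to $p$, this is not divisible by $q^{r+1}$.
\end{proof}

\begin{rem}
The simplest case is $r=c=m=1$. It is a pencil of conic bundles over an Enriques
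surface, in which all the conics of one member degenerate. Note also that the
single family $Q_1$ with $a_1=r$ is non-degenerate, has $\dim Z=2r-1$, and
violates \eqref{eq:cong} at the origin. So the bound $\dim Z\geq 2r$ in (c) is
sharp.
\end{rem}

\section{An application}

We begin with a vanishing theorem in characteristic zero. Recall that a graded
algebra $R$ with $R_0=\C$ is \emph{Koszul} if $\Tor_i^R(\C,\C)$ is concentrated in
degree $i$ for all $i$.

\begin{lem}\label{lem:van}
Let $B$ be a smooth complex projective variety of dimension $N$, and let $L$ be a
very ample line bundle such that $R=\bigoplus_eH^0(B,L^e)$ is Koszul. Let $A$ be
an ample line bundle and let $a\geq0$. If $H^0(B,\omega_B\otimes A\otimes
L^{2a})=0$, then $H^b(B,\Omega^a_B\otimes A^{-1})=0$ for all $b$.
\end{lem}

\begin{proof}
For $b<N-a$ this is the Akizuki--Nakano theorem, so let $b\geq N-a$.

Represent the cotangent complex $\mathbb L_{R/\C}$ by a minimal complex of graded
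free modules. Its $i$-th term is generated by
$H_i(\mathbb L_{R/\C}\otimes_R\C)=H_{i+1}(\mathbb L_{\C/R})$. In characteristic
zero this is a graded direct summand of $\Tor^R_{i+1}(\C,\C)$ by \cite[\S 7]{Q},
so it lies in degree $i+1$. Away from the vertex $\operatorname{Spec}R$ is smooth,
and there the complex resolves $\Omega^1_R$. The sheaf $\wt\Omega$ on $B$
associated to $\Omega^1_R$ is an extension
\[
0\to\Omega^1_B\to\wt\Omega\to\mc O_B\to0 ,
\]
and we have shown that it has a left resolution whose $i$-th term is a sum of
copies of $L^{-i-1}$.

It follows that $\wt\Omega^{\otimes a}$ has a left resolution whose $i$-th term is
a sum of copies of $L^{-a-i}$. So $H^b(\wt\Omega^{\otimes a}\otimes A^{-1})$
vanishes if the groups $H^{b+i}(L^{-a-i}\otimes A^{-1})$, $i\geq 0$, all do. By
Kodaira vanishing only $i=N-b$ matters. Then $i\leq a$, and the group is dual to
$H^0(\omega_B\otimes A\otimes L^{a+i})$, which is zero. Hence
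$H^b(\bigwedge^a\wt\Omega\otimes A^{-1})=0$, as $\bigwedge^a\wt\Omega$ is a direct
summand of $\wt\Omega^{\otimes a}$. We conclude by induction on $a$, using the
exact sequence
$0\to\Omega^a_B\to\bigwedge^a\wt\Omega\to\Omega_B^{a-1}\to0$.
\end{proof}

Now let $B=G/P$, where $G$ is semisimple over $k$ and $P\neq G$ is any parabolic
$k$-subgroup, and put $N=\dim B$. We use the following facts, for which see
\cite[Chapters 2 and 3]{BK}. A line bundle on $B$ has a non-zero section if and
only if it is globally generated, if and only if its weight is dominant. Such
bundles have no higher cohomology, and the multiplication maps between their
spaces of sections are surjective. Ample bundles are very ample and have Koszul
section rings. These statements hold in every characteristic. In characteristic
$p$, the variety $B$ is moreover Frobenius split.

\begin{thm}\label{thm:akgen}
Let $L,L_1,\dots,L_t$ be ample line bundles on $B$. Let $\mu\geq0$ be the least
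integer such that
\[
H^0(B,\ \omega_B\otimes L_1\otimes\dots\otimes L_t\otimes A_1\otimes\dots\otimes
A_\mu)\neq0
\]
for some choice of $A_1,\dots,A_\mu\in\{L^2,L_1,\dots,L_t\}$.
\begin{enumerate}
\item For every $s\in\bigoplus_iH^0(B,L_i)$, all eigenvalues of Frobenius on
$H^*_c(B-Z(s))$ are divisible by $q^\mu$. In particular
$|Z(s)(k)|\equiv|B(k)| \mod q^\mu$.
\item If $L_i\otimes L^{-2}$ is globally generated for some $i$, then there is an
$s$ over $k$ with $|Z(s)(k)|\not\equiv|B(k)| \mod pq^\mu$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:ak} is the case where $L$ generates $\Pic(B)$ and $L_i=L^{d_i}$.

\begin{proof}[Proof of \textup{(1)}]
By (D2) we may assume that $\mu\geq1$. Put $r=\mu-1$ and
$\mc E=\bigoplus_iL_i$. The integer $\mu$ depends only on the weights of the line
bundles, so it is the same for the corresponding complex variety $B_\C$. On
$B_\C$, the product of $\omega$ with $N+1$ or more very ample bundles has a
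non-zero section, as one sees by cutting with $N$ general divisors and using
Kodaira vanishing. Taking all $A_h=L^2$, we deduce that $t+2r\leq N$.

Let $f:X\to Y$ be the universal family of Lemma \ref{lem:univ}. It has
$\dim Z=N-t\geq2r$. So every non-generic point satisfies (c), and is good by Lemma
\ref{lem:good}. It remains to study the generic fibre.

Let $s\in Y$ be a closed point such that $Z_s$ is smooth of dimension $N-t$. Such
points fill a dense open subset by Bertini's theorem. Pass to a finite extension
$k'$ of $k(s)$ over which $G$ splits. Then $B$, the line bundles and $s$ lift to
the Witt vectors $W(k')$, and we obtain a smooth projective lift of $Z_s$. Let
$V\subset B_\C$ be its base change under an embedding $W(k')\subset\C$. We claim
that
\begin{equation}\label{eq:hodge}
H^b(B_\C,\Omega^a)\xrightarrow{\ \sim\ }H^b(V,\Omega^a)\qquad
\text{for $a\leq r$ and all $b$.}
\end{equation}
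The conormal sequence gives a resolution of $\Omega^a_V$ by the sheaves
$\Sym^i\mc E^\vee\otimes\Omega_{B_\C}^{a-i}|_V$, $0\leq i\leq a$, and $\mc O_V$ has
the Koszul resolution by the $\bigwedge^j\mc E^\vee$. So it suffices to show that
$\Omega^{a-i}_{B_\C}\otimes A^{-1}$ has no cohomology whenever $A$ is a line
bundle summand of $\Sym^i\mc E\otimes\bigwedge^j\mc E$ with $(i,j)\neq(0,0)$. Such
an $A$ is ample. Moreover $\omega\otimes A\otimes L^{2(a-i)}$ embeds in a bundle of
the form $\omega\otimes L_1\otimes\dots\otimes L_t\otimes A_1\otimes\dots\otimes
A_a$, which has no sections since $a<\mu$. Lemma \ref{lem:van} now proves
\eqref{eq:hodge}.

By \eqref{eq:hodge} and Hodge symmetry, $H^j(B_\C)\to H^j(V)$ is bijective for
$j\leq2r$. By smooth and proper base change, so is $H^j(B)\to H^j(Z_s)$. Thus
$\mc P^j_\eta$ extends to the geometrically constant sheaf $H^j(B)$ for
$j\leq 2r$.

Let $j>2r$. The cohomology of $B_\C$ is of type $(a,a)$, so \eqref{eq:hodge} gives
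$H^{j-a}(V,\Omega^a)=0$ for $a\leq r$. The Newton polygon of the crystalline
cohomology of $Z_s$ lies above the Hodge polygon of $V$; this follows from the
comparison theorem of $p$-adic Hodge theory \cite{Ts}, as explained in
\cite[\S2]{BER}. So all the slopes in degree $j$ are at least $r+1$. By \cite{KM},
Frobenius has the same characteristic polynomial on crystalline and on $\ell$-adic
cohomology, and this polynomial has integer coefficients. Its roots are therefore
divisible by $|k'|^{r+1}$ as algebraic integers. Hence $\mc P^j_\eta$ is
divisible.

Proposition \ref{prop:crit} now applies. For $j\leq2r$, restriction
$H^j(B)\to R^jf_*\La$ is a map of lisse sheaves which is generically an
isomorphism, so it is an isomorphism. For $j>2r$ both sheaves are divisible, since
the cohomology of $B$ is spanned by Schubert classes. The long exact sequence for
$H^*_c(B-Z(s))$ gives (1).
\end{proof}

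The first step in the proof of (2) is a variant over finite fields of a result of
De Stefani and N\'u\~nez-Betancourt \cite[Theorem 5.8]{DN} on linear forms
preserving $F$-purity.

\begin{proof}[Proof of \textup{(2)}]
The sums over the Galois orbits of the fundamental weights give a basis
$M_1,\dots,M_\rho$ of $\Pic(B)$. A line bundle is globally generated (respectively
ample) exactly when its coordinates in this basis are non-negative (respectively
positive). Write $\omega_B^{-1}=\bigotimes_hM_h^{e_h}$, with all $e_h\geq1$.

\emph{Step 1. There are sections $\varphi_{h,j}\in H^0(B,M_h)$, $1\leq j\leq e_h$,
whose product $\varphi$ is non-zero at a number of rational points which is prime
to $p$.} Let $\kappa$ span $H^N(B,\omega_B)$. Since $B$ is Frobenius split, its
image $F(\kappa)\in H^N(B,\omega_B^p)$ under the absolute Frobenius is non-zero.
By Serre duality there is a $g\in H^0(B,\omega_B^{1-p})$ with $gF(\kappa)\neq0$.
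The section $g$ is a sum of products, each with $(p-1)e_h$ factors from
$H^0(B,M_h)$ for every $h$. Since $(p-1)!$ is invertible in $k$, polarisation
expresses any product of $p-1$ sections of $M_h$ as a linear combination of
$(p-1)$-th powers of sections. So we may take $g=\varphi^{p-1}$ with
$\varphi=\prod\varphi_{h,j}$.

Let $D$ be the divisor of $\varphi$. The only non-zero cohomology group of
$\mc O_B(-D)\cong\omega_B$ is the line $H^N$. The $p$-th power map acts on it by
$\kappa\mapsto\varphi^{p-1}F(\kappa)$, which is bijective. For a proper $k$-scheme
$T$, Fulton's trace formula \cite{Fu1} says that the image of $|T(k)|$ in $k$ is
the alternating sum of the traces of the $q$-th power map on the groups
$H^i(T,\mc O_T)$. Applied to $B$ and $D$, it shows that $|(B-D)(k)|$ is prime to
$p$.

\emph{Step 2.} By hypothesis we may take all the $A_h$ among the $L_i$. So there
are integers $m_i\geq0$ with sum $\mu$ such that
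$\omega_B\otimes\bigotimes_iL_i^{m_i+1}$ is globally generated. We can therefore
choose sections $\sigma_{i,u}\in H^0(B,L_i)$, $0\leq u\leq m_i$, which are
monomials in the $\varphi_{h,j}$ and in which every $\varphi_{h,j}$ occurs at
least once. The locus where no $\sigma_{i,u}$ vanishes is then $B-D$.

Suppose that $pq^\mu$ divides $|(B-Z(s))(k)|$ for every $s$. Let
$v(s_1,\dots,s_t)$ be the number of rational points at which no $s_i$ vanishes.
Replacing some of the $s_i$ by zero and using inclusion--exclusion, we see that
$pq^\mu$ also divides $v(s_1,\dots,s_t)$.

Define $w:k\to\Z$ by $w(0)=1-q$ and $w(a)=1$ for $a\neq0$. For a tuple of elements
of $k$, let $w$ denote the product of the values on its entries. If $\psi$ is a
non-trivial additive character, then $\sum_aw(a)\psi(az)$ is $-q$ for $z\neq0$ and
$0$ for $z=0$. By orthogonality of characters it follows that, for
$z\in k^{m+1}$,
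\[
\sum_{a\in k^{m+1},\ a\cdot z\neq0}w(a)=
\begin{cases}(q-1)(-q)^m&\text{if all entries of $z$ are non-zero,}\\
0&\text{otherwise.}\end{cases}
\]
We apply this at each rational point of $B$, once for each $i$, and obtain
\[
\sum_{a=(a_{i,u})}w(a)\;v\Big(\sum_ua_{1,u}\sigma_{1,u},\dots,
\sum_ua_{t,u}\sigma_{t,u}\Big)=(q-1)^t(-q)^\mu\,|(B-D)(k)| .
\]
The left side is divisible by $pq^\mu$, while by Step 1 the right side is not.
This contradiction proves (2).
\end{proof}

\begin{ex}
For $B=E_8/P_1$, of dimension $78$ and index $23$, we get
$|Z(s)(k)|\equiv|B(k)|\mod q^{11}$ for all sections of $L$ and of $L^2$, and the
exponent is optimal for $L^2$. The exponents obtained in \cite[\S4]{F} are $5$ and
$2$ respectively. The Lagrangian Grassmannian of $Sp_{2n}$ has index $n+1$, so for
hypersurfaces of degree $d\geq2$ in it the optimal exponent is $\lfloor n/d\rfloor$.
\end{ex}

\begin{rem}
In Theorem \ref{thm:ak} we have not determined the optimal exponent when all the
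$d_i$ equal $1$. For $t\leq\iota$ it is at least $\lceil(\iota-t)/2\rceil$, and
the proof of (2), with $m_1=\iota-t$ and the other $m_i$ zero, shows that it is at
most $\iota-t$. The upper bound is attained by projective spaces.
\end{rem}

\end{document}
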